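\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\G}{\mathcal G}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Hs}{\mathcal H}
\newcommand{\fr}{\mathfrak f}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\se}{s_{\mathrm{Euc}}}

\begin{document}
\title{Fefferman's Measure on Lipschitz Pseudoconvex Domains}
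\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov's theorem on second derivatives allows affine surface area to be defined for every convex body. We prove a holomorphic counterpart: a Lipschitz pseudoconvex domain in $\C^d$ has a Levi form at almost every boundary point, and H\"ormander's asymptotic formula for the Bergman kernel holds at almost every boundary point. This extends Fefferman's hypersurface measure to all such domains and answers a question of Barrett. On $\mathcal C^1$-smooth pseudoconvex domains the extended measure is finite and upper semicontinuous, and it gives the exact asymptotics of the volume outside the sublevel sets of the Bergman kernel.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\C^d$, $d\ge2$, be a bounded strongly pseudoconvex domain of class $\mathcal C^2$. Write $\se$ for surface area on $\bdy\Om$, and $\Lv_p$ for the Levi form at $p$ of a defining function whose gradient has length one at $p$. In the normalization of \cite{Bar,Gu1}, the hypersurface measure of Fefferman \cite{Fe} is
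\begin{equation}\label{eq_feff}
\sigma_\Om=4^{\frac{d-1}{d+1}}(\det\Lv)^{\frac1{d+1}}\,\se .
\end{equation}
With this exponent, a biholomorphism $F$ that is smooth up to the boundary satisfies
\begin{equation}\label{eq_law}
F^*\sigma_{F(\Om)}=|\det F'|^{\frac{2d}{d+1}}\sigma_\Om .
\end{equation}

The real counterpart of $\sigma_\Om$ is Blaschke's affine surface area measure $\kappa^{1/(d+1)}\se$ on the boundary of a convex body in $\R^d$, where $\kappa$ is the Gaussian curvature. Much of its usefulness comes from the fact that it needs no smoothness. By Alexandrov's theorem, $\kappa$ exists almost everywhere on the boundary of any convex body. Sch\"utt and Werner \cite{SW} proved that, for any convex body $D$, the union of all caps of volume $\delta$ has volume
\begin{equation}\label{eq_sw}
\Big(c_d\int_{\bdy D}\kappa^{\frac1{d+1}}\,d\se+o(1)\Big)\,\delta^{\frac2{d+1}}
\end{equation}
as $\delta\to0$. The complement of this union is the floating body. Lutwak \cite{Lu} proved that affine surface area is upper semicontinuous.

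The holomorphic theory has so far been a theory of smooth boundaries. Barrett \cite{Bar} proved an analogue of \eqref{eq_sw} for $\mathcal C^3$-smooth strongly pseudoconvex domains. Gupta \cite{Gu1} showed that $\sigma_\Om$ governs the approximation of $\mathcal C^4$-smooth strongly pseudoconvex domains in $\C^2$ by polyhedra built, for instance, from the Bergman kernel, and proposed this kernel as a means of reaching more general domains. Random polyhedra are treated in \cite{AGY}. Gupta also recovered $\sigma_\Om$ from the sublevel sets of the Bergman kernel in the strongly pseudoconvex case \cite{Gu2}, and compared these sets, up to constants, with floating bodies in the case of convex tubes \cite{Gu3}.

In \cite[\S4]{Bar}, Barrett asks whether $\sigma_\Om$ can be given an almost-everywhere meaning on non-smooth boundaries, in particular on Lipschitz domains with a strictly plurisubharmonic defining function. He also asks whether a limit like \eqref{eq_sw} exists for weakly pseudoconvex and non-smooth domains, perhaps with a different family of cuts.

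To see the difficulty, let $d=n+1$ and write the domain locally as $\{v>\phi(z,u)\}$, where $z\in\C^n$ and $w=u+iv\in\C$. If $\phi$ does not depend on $u$, it is plurisubharmonic and its complex Hessian is a measure. In general, the second derivatives of $\phi$ are not measures: every Lipschitz function of $u$ alone gives a pseudoconvex domain. The Levi operator multiplies these derivatives by functions of $\nabla\phi$, which are merely bounded. Inequalities for this operator make sense in the viscosity sense \cite{ST}, but the Levi form itself has no evident meaning, even as a distribution. We define it by rescaling.

\begin{definition}\label{def_levi}
Suppose $\bdy\Om$ has a tangent hyperplane at $p$. Choose unitary affine coordinates in which $p=0$ and the inner normal is the positive $v$-axis. A Hermitian form $\Lv_p$ on $\C^n$ is a \emph{Levi form} of $\Om$ at $p$ if there are holomorphic quadratic forms $q_r$, with $\|q_r\|=o(\log\frac1r)$, such that the domains
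\[
\Om^r=\{(z,w):(rz,\,r^2(w+q_r(z)))\in\Om\}
\]
converge to $S=\{v>\Lv_p(z)\}$ as $r\to0$, in the following sense: each compact subset of $S$ lies in $\Om^r$ for small $r$, and the indicator functions converge in $L^1_\loc(\C^d)$.
\end{definition}

On a $\mathcal C^2$-smooth boundary this is the usual Levi form, and $q_r$ comes from the quadratic part of the Levi polynomial.

\begin{theorem}\label{thm_levi}
Let $\Om\subset\subset\C^d$ be a pseudoconvex domain with Lipschitz boundary. At $\se$-almost every $p\in\bdy\Om$ it has a unique Levi form $\Lv_p$. This form is positive semidefinite and depends measurably on $p$.
\end{theorem}

Thus \eqref{eq_feff} defines a measure $\sigma_\Om$ on every Lipschitz pseudoconvex boundary. This answers Barrett's first question, with no assumption on defining functions. Let $K_\Om(x)$ be the Bergman kernel on the diagonal. Our next result is H\"ormander's formula \cite[Theorem 3.5.1]{Ho1} with no second derivatives assumed.

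\begin{theorem}\label{thm_berg}
Let $\Om$ be as in Theorem \ref{thm_levi}. For almost every $p\in\bdy\Om$,
\begin{equation}\label{eq_horm}
\dist(x,\bdy\Om)^{d+1}K_\Om(x)\longrightarrow\frac{d!}{4\pi^d}\det\Lv_p
\end{equation}
as $x\to p$ nontangentially. The law \eqref{eq_law} holds for every bi-Lipschitz biholomorphism $F$ between two such domains, with $F'$ understood as a nontangential limit.
\end{theorem}

The set $\{K_\Om>1/\delta\}$ is the union of the cuts $\{|f|\ge1\}$ over all holomorphic $f$ with $\int_\Om|f|^2<\delta$, and each such cut has volume less than $\delta$. Its complement is therefore a holomorphic floating body. For this family of cuts we obtain analogues of the theorems of Sch\"utt--Werner and Lutwak.

\begin{theorem}\label{thm_vol}
\begin{itemize}
\item[$(i)$] Let $\Om\subset\subset\C^d$ be a $\mathcal C^1$-smooth pseudoconvex domain, or an arbitrary convex domain. Then $\sigma_\Om(\bdy\Om)<\infty$, and
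\begin{equation}\label{eq_vol}
\lim_{\delta\to0}\frac{\vol\{x\in\Om:K_\Om(x)>1/\delta\}}{\delta^{1/(d+1)}}
=\Big(\frac{d!}{(4\pi)^d}\Big)^{\frac1{d+1}}\sigma_\Om(\bdy\Om).
\end{equation}
\item[$(ii)$] If bounded $\mathcal C^1$-smooth pseudoconvex domains $\Om_j$ converge in the $\mathcal C^1$ topology to such a domain $\Om$, then $\limsup_j\sigma_{\Om_j}(\bdy\Om_j)\le\sigma_\Om(\bdy\Om)$.
\end{itemize}
\end{theorem}

The proof of $(i)$ also covers Lipschitz boundaries whose local Lipschitz constants are below a dimensional threshold. For arbitrary Lipschitz domains it gives only that the lower limit in \eqref{eq_vol} is at least the right-hand side. We do not decide whether $q_r$ can be taken independent of $r$, and we do not treat polyhedral approximation.

The main idea is as follows. For smooth domains, the second variation formula of Levenberg, Maitani and Yamaguchi \cite{LY,MY} bounds the Laplacian of the Robin constant of the slices $\{z=\text{const.}\}$ by an integral of the Levi form. We use this inequality as a weak definition of a lower bound for the Levi form. Suppose the boundary looks curved by at least $s$, at \emph{some} arbitrarily small scales, around each point of a set $E$. We then cover most of $E$ with small smooth caps of curvature about $s$, keeping the domain pseudoconvex. As the caps shrink, the inequality passes to the original domain. It then forces curvature at least $s$ at \emph{all} small scales, almost everywhere on $E$. So the curvature cannot oscillate from scale to scale.

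\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec_prelim} fixes notation. Section \ref{sec_tech} introduces the weak lower bounds, and Section \ref{sec_model} constructs the caps. In Section \ref{sec_local} we show that almost every boundary point has adapted coordinates at all scales. The three theorems are proved in Sections \ref{sec_levi}--\ref{sec_vol}. The appendix contains a criterion for convergence in capacity that is needed for Theorem \ref{thm_berg}.

\section{Preliminaries}\label{sec_prelim}

We use the following notation.
\begin{itemize}
\item $B(z_0,R)$ is an open ball in $\C^n$, and $B_R=B(0,R)$.
\item $|E|$ is the Lebesgue \emph{outer} measure of $E$, and $1_E$ is its indicator function.
\item $f_{X\bar X}=\sum f_{z_j\bar z_k}X_j\bar X_k$ for $X\in\C^n$, in the sense of distributions.
\item $\mathcal E$ is the real vector space of holomorphic polynomials $\eta$ on $\C^n$ of degree at most two with $\rea\eta(0)=0$.
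\end{itemize}
We abbreviate `plurisubharmonic' to `psh'. The standard compactness properties of psh functions \cite[\S\S3.2, 4.1]{Ho2} are used freely. They include Hartogs' lemma and the fact that convergence in $L^1_\loc$ implies convergence in $W^{1,1}_\loc$.

\begin{definition}
Let $U\subset\C^n$ be open and $L>0$. The class $\G_L(U)$ consists of the continuous functions $\phi:U\times\R\to\R$ that are $L$-Lipschitz in $u$ and for which
\[
\Om_\phi=\{(z,w)\in U\times\C:v>\phi(z,u)\}
\]
is locally pseudoconvex at each point of the graph of $\phi$.
\end{definition}

This class is closed under maxima. Suppose a pseudoconvex domain $\Om$ is given near $0\in\bdy\Om$ by $v>\phi_0(z,u)$, where $\phi_0$ is $L_0$-Lipschitz. For small $c>0$, let $U=B_{c/2}$ and put
\begin{equation}\label{eq_chart}
\phi=\max\{\phi_0,\,L_0(3|u|-c)\}\ \text{ for }|u|\le c,\qquad \phi=L_0(3|u|-c)\ \text{ for }|u|\ge c.
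\end{equation}
Then $\phi$ is Lipschitz, $\phi\in\G_{3L_0}(U)$, and $\Om_\phi=\Om$ near $0$. We call $\phi$ a \emph{chart}. For $p=(z_0,u_0)$ we write $p^*=(z_0,u_0+i\phi(p))$.

A \emph{frame} is a quadruple $\fr=(z_0,r,\eps,h)$, where $r,\eps>0$ and $h$ is a holomorphic polynomial of degree at most two. With $\tilde z=z_0+rz$, set
\[
\Phi_\fr(z,w)=(\tilde z,h(\tilde z)+\eps w),\quad
\Phi'_\fr(z,u)=(\tilde z,\rea h(\tilde z)+\eps u),\quad
\phi^\fr(z,u)=\frac{\phi(\Phi'_\fr(z,u))-\ima h(\tilde z)}{\eps}.
\]
Then $\Phi_\fr^{-1}(\Om_\phi)=\Om_{\phi^\fr}$, and $\phi^\fr$ is of class $\G_L$ with the same $L$.

Let $D_z=\{w:v>\phi(z,u)\}$ be the slice over $z$. For $w\in D_z$, let
\begin{itemize}
\item $\mathsf d(z,w)$ be the distance from $w$ to $\bdy D_z$;
\item $2e^{-\psi(z,w)}$ be the conformal radius of $D_z$ at $w$;
\item $P(z,w;t)$ be the density, with respect to arc length, of the harmonic measure of $D_z$ with pole $w$, at the boundary point with real part $t$.
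\end{itemize}
By Koebe's theorem, $e^{-\psi}$ is comparable to $v-\phi(z,u)$, with constants depending only on $L$. Also $\psi$ is continuous and $\psi_{w\bar w}=e^{2\psi}/4$. The function $-\log\mathsf d$ is psh on $\Om_\phi$, by a theorem of Hartogs. So is $\psi$: the Bergman kernel of $D_z$ is $e^{2\psi}/4\pi$, and the logarithm of the Bergman kernel of the slices of a pseudoconvex domain is psh \cite{MY}, \cite[Theorem 1.1]{Be}. If $D_z$ is the half-plane $\{v>c+mu\}$, then
\begin{equation}\label{eq_half}
e^{-\psi}=\mathsf d=\frac{v-mu-c}{\sqrt{1+m^2}},\qquad 2\pi\int_\R P(z,w;t)^2\,dt=\frac1{v-mu-c}.
\end{equation}
For a sequence $\phi_j$, the corresponding objects are written $\mathsf d_j$, $\psi_j$, $P_j$.

\section{Some Technical Lemmas}\label{sec_tech}

We begin with a single slice $\{v>\gamma(u)\}$, and drop $z$ from the notation.

\begin{lemma}\label{lem_harm}
Let $\gamma,\gamma_j:\R\to\R$ be $L$-Lipschitz.
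\begin{itemize}
\item[$(a)$] If $\gamma_j\to\gamma$ locally uniformly and $\gamma_j'\to\gamma'$ in $L^1_\loc$, then $P_j(w;\cdot)\to P(w;\cdot)$ locally in measure, for each $w$ above the graph of $\gamma$.
\item[$(b)$] If $b>1$, $b\arctan L<\pi/2$ and $|\gamma(0)|\le M-1$, then $\int_{-R}^RP(iM;u)^{1-b}du\le C(L,b,M,R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ map the upper half-plane conformally onto the slice, with $F(i)=w$ and $F(\infty)=\infty$. Put $\alpha=\arctan L$. The following facts are classical (see \cite{Ke}): $|\arg F'|\le\alpha$; the function $\chi=\rea F|_\R$ is a locally absolutely continuous increasing homeomorphism; and for almost every $t\in\R$,
\begin{equation}\label{eq_conf}
\chi'=\rea F',\qquad \arg F'=\arctan(\gamma'\circ\chi),\qquad P\circ\chi=\frac1{\pi(1+t^2)|F'|}.
\end{equation}
If $b\alpha<\pi/2$, the harmonic functions $\rea (F')^{\pm b}$ dominate $\cos(b\alpha)|F'|^{\pm b}$. Hence
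\begin{equation}\label{eq_hb}
\int_\R|F'|^{\pm b}\frac{dt}{\pi(1+t^2)}\le\frac{|F'(i)|^{\pm b}}{\cos b\alpha}.
\end{equation}
When $\gamma_j\to\gamma$ locally uniformly, Rad\'o's theorem \cite[Ch.~2]{Po} gives $F_j'(i)\to F'(i)$, as well as $\chi_j\to\chi$ and $\chi_j^{-1}\to\chi^{-1}$ locally uniformly. In $(b)$, the Arzel\`a--Ascoli theorem therefore bounds $|F'(i)|$ and $\chi^{-1}([-R,R])$. The substitution $u=\chi(t)$ and \eqref{eq_hb} then prove $(b)$.

For $(a)$, use \eqref{eq_hb} with some $b>1$. It shows that $\chi_j'$ and $1/\chi_j'$ are bounded in $L^b_\loc$. So $\chi_j$ and $\chi_j^{-1}$ take small subsets of a bounded interval to small sets, uniformly in $j$. By Lusin's theorem, composition with these maps preserves local convergence in measure. Thus $\arg F_j'\to\arg F'$ in $L^2(dt/(1+t^2))$. The conjugate functions $\log|F_j'|$ converge to $\log|F'|$ in the same space, and \eqref{eq_conf} gives $(a)$.
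\end{proof}

Fix a unit vector $X\in\C^n$. By a \emph{line} we mean a complex line in $\C^n$ parallel to $X$. Let $\G_L^X(U)$ be the class of locally bounded Borel functions on $U\times\R$ whose restriction over each line is of class $\G_L$. Where such a restriction $\phi$ is smooth, its \emph{Levi coefficient} is the complex Hessian of $\phi-v$ evaluated on the complex tangent vector of the form $(X,a)$.

\begin{definition}
A measurable function $\ell\ge0$ on $U\times\R$ is an \emph{$X$-minorant} of $\phi\in\G^X_L(U)$ if
\begin{equation}\label{eq_min}
\big[\psi(z,g(z))\big]_{X\bar X}\ \ge\ 2\pi\int_\R\ell(z,t)\,P(z,g(z);t)^2\,dt
\end{equation}
for every holomorphic $g$, defined on an open subset of $U$, whose graph lies in the interior of $\Om_\phi$.
\end{definition}

If $\ell$ is an $X$-minorant of $\phi$, then $(r^2/\eps)\,\ell\circ\Phi'_\fr$ is an $X$-minorant of $\phi^\fr$. Levi coefficients transform in the same way.

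\begin{lemma}\label{lem_smooth}
Let $\phi\in\G_L^X(U)$, and let $W\subset U\times\R$ be a Borel set. Suppose that, over each line, $W$ is open and $\phi$ is smooth on $W$ with Levi coefficient $\ell$. Then $\ell1_W$ is an $X$-minorant of $\phi$.
\end{lemma}

For smoothly bounded families this follows from the formula of \cite{LY,MY}. We need it with no smoothness outside $W$.

\begin{proof}
By Fubini's theorem we may take $n=1$. Put $\Psi(z)=\psi(z,g(z))$. Fix $z_0$, and let $\beta\ge0$ be smooth with compact support in $\{u:(z_0,u)\in W\}$, with $\beta<\ell(z_0,\cdot)$ on its support. The Levi coefficient of $\tilde\phi=\phi-\beta(u)|z-z_0|^2$ at $z=z_0$ is $\ell-\beta$. Hence $\Om_{\tilde\phi}$ is pseudoconvex over a small disc about $z_0$. The corresponding function $\tilde\Psi$ is subharmonic there, and $\tilde\Psi(z_0)=\Psi(z_0)$.

Let $\tilde G_z$ be the Green function of the enlarged slice, with singularity $-\log|w-g(z)|$. Then
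\[
\Psi(z)-\tilde\Psi(z)=\int_{\bdy D_z}\tilde G_z\,P\,ds .
\]
As $z\to z_0$, both slices converge to $D_{z_0}$, and their boundaries converge smoothly near the support of $\beta$. So their Green functions converge in $\mathcal C^1$ up to these arcs. In the limit, the $v$-derivative of the Green function on the arcs is $2\pi P/\sqrt{1+\phi_u^2}$. Since $ds=\sqrt{1+\phi_u^2}\,du$,
\[
\Psi(z)-\tilde\Psi(z)=|z-z_0|^2\Big(2\pi\int\beta(t)P(z_0,g(z_0);t)^2dt+o(1)\Big).
\]
Apply the sub-mean value inequality to $\tilde\Psi$ and take the supremum over $\beta$. This gives
\[
\liminf_{\varrho\to0}\frac1{\varrho^2}\Big(\frac1{2\pi}\int_0^{2\pi}\Psi(z_0+\varrho e^{i\vartheta})d\vartheta-\Psi(z_0)\Big)\ge2\pi\int(\ell1_W)(z_0,t)P(z_0,g(z_0);t)^2dt .
\]
For almost every $z_0$, the left-hand side is the density of the absolutely continuous part of the positive measure $\Psi_{z\bar z}$.
\end{proof}

\begin{lemma}\label{lem_closed}
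Let $\ell_j$ be uniformly bounded $X$-minorants of $\phi_j\in\G^X_L(U)$, converging weak-$*$ to $\ell$. Suppose that $\phi_j(z,\cdot)\to\phi(z,\cdot)$ locally uniformly for almost every $z$, and that $\bdy_u\phi_j\to\bdy_u\phi$ in $L^1_\loc$. Then \eqref{eq_min} holds for $\phi$, $\ell$ and every $g$ which is admissible for the $\phi_j$ and satisfies $\psi_j(z,g(z))\to\psi(z,g(z))$ in $L^1_\loc$. In particular, if $\phi\in\G_L(U)$ and $\phi_j\to\phi$ uniformly, then $\ell$ is an $X$-minorant of $\phi$.
\end{lemma}

\begin{proof}
Along a subsequence, Lemma \ref{lem_harm}$(a)$ applies on almost every slice. So, for each $M$, $\min(P_j^2,M)\to\min(P^2,M)$ in $L^1_\loc$ as functions of $(z,t)$. In \eqref{eq_min} for $\phi_j$, replace $P_j^2$ by $\min(P_j^2,M)1_{\{|t|\le M\}}$. Let $j\to\infty$, and then $M\to\infty$.
\end{proof}

\section{Capping Model Domains}\label{sec_model}

Let $U$ be a ball or $\C^n$, and let $\phi_j$ be of class $\G_L$ over open sets that exhaust $U$. We say that $\phi_j$ \emph{tends to the model} $(\omega,m)$, where $\omega$ is psh on $U$ and $m\in\R$, if the functions $\phi_j(\cdot,0)$ are locally uniformly bounded above and
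\[
\phi_j(\cdot,0)\to\omega\ \text{ in }L^1_\loc(U),\qquad \bdy_u\phi_j\to m\ \text{ in }L^1_\loc(U\times\R).
\]
Along a subsequence, $\phi_j(z,u)\to\omega(z)+mu$ locally uniformly in $u$, for almost every $z$. The model domain is $S=\{v>\omega(z)+mu\}$, and its functions $\psi$ and $\mathsf d$ are given by \eqref{eq_half}. If $\eta_j\to\eta$ are holomorphic polynomials of degree at most two, then
\begin{equation}\label{eq_shear}
\phi_j(z,u+\rea\eta_j(z))-\ima\eta_j(z)\quad\text{tends to}\quad\big(\omega-\ima((1-im)\eta),\,m\big).
\end{equation}
Note that $\eta\mapsto\ima((1-im)\eta)$ is an isomorphism of $\mathcal E$ onto the real pluriharmonic polynomials of degree at most two.

\begin{lemma}\label{lem_cpt}
Suppose that the $\phi_j(\cdot,0)$ are locally uniformly bounded above, that they are at least $-1$ on subsets of a fixed compact set whose measures are bounded away from zero, and that $\bdy_u\phi_j\to m$ in $L^1_\loc$. Then a subsequence tends to a model. Moreover, whenever $\phi_j$ tends to $(\omega,m)$, the following hold.
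\begin{itemize}
\item[$(a)$] Each compact subset of $S$ lies in $\Om_{\phi_j}$ for large $j$. Also, $\psi_j\to\psi$ in $L^1_\loc(S)$, and $\psi_j(\cdot,iM)\to\psi(\cdot,iM)$ in $L^1_\loc(\{\omega<M\})$.
\item[$(b)$] If $(z_j,w_j)\to(z,w)\in S$, $\omega(z)>-\infty$ and $\liminf\psi_j(z_j,w_j)\ge\psi(z,w)$, then $\phi_j(z_j,u)\to\omega(z)+mu$ locally uniformly in $u$.
\item[$(c)$] Given $X$, there is a subsequence with this property. For almost every $(z',\varrho)\in X^\perp\times(0,\infty)$ such that the circle $\{z'+\zeta X:|\zeta|=\varrho\}$ lies in $U$, the function $\omega$ is finite and continuous on the circle, and $\phi_j\to\omega+mu$ uniformly for $z$ on the circle and $u$ bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Work over a large ball $U'\subset\subset U$, on which $\phi_j(\cdot,0)\le M-1$. The psh functions $\Psi_j=\psi_j(\cdot,iM)$ are uniformly bounded above and do not tend to $-\infty$. So a subsequence converges in $L^1_\loc$ and almost everywhere. We may also assume that $\phi_j(z,u)-\phi_j(z,0)\to mu$ for almost every $z$. For almost every $z$ the numbers $\phi_j(z,0)$ are then bounded, and each of their limit points $c$ satisfies
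\[
\lim\Psi_j(z)=-\log\big((M-c)/\sqrt{1+m^2}\big).
\]
Thus $\phi_j(\cdot,0)$ converges almost everywhere to a finite function $\omega$. It follows that $-M\log(1-\omega/M)$ agrees almost everywhere with a psh function, for every large $M$. These functions decrease to $\omega$ as $M\to\infty$, so $\omega$ has a psh representative.

We now use \cite[Theorem 0.2]{DK}: if psh functions $\Psi_j$ converge to $\Psi$ in $L^1_\loc$ and $e^{-c'\Psi}\in L^1_\loc$, then $e^{-c\Psi_j}\to e^{-c\Psi}$ in $L^1_\loc$ for $0<c<c'$. Here $e^{-\Psi}$ is a multiple of $M-\omega$, which lies in every $L^p_\loc$. So $\phi_j(\cdot,0)$ is bounded in $L^2_\loc$, and it converges in $L^1_\loc$. A diagonal argument gives the model on $U$.

$(a)$ We may assume that almost all slices converge. Let $O$ be the set of points having a neighborhood that lies in $\Om_{\phi_j}$ for all large $j$. Then $O\subset S$, and every slice of $O$ is nonempty. On $O$, the psh functions $-\log\mathsf d_j$ are locally bounded above and converge almost everywhere to $-\log\mathsf d$. By Hartogs' lemma, if $(z,w)\in O$ and $\varrho<\mathsf d(z,w)$, then $\mathsf d_j>\varrho$ on a fixed neighborhood of $(z,w)$ for large $j$. So each slice of $O$ contains the disc of radius $\mathsf d(z,w)$ about each of its points $w$. Hence $O=S$. The other claims follow from almost-everywhere convergence.

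$(b)$ The functions $\phi_j(z_j,\cdot)$ are bounded at $0$. By $(a)$, any limit of them bounds a domain that contains the slice of $S$ over $z$. Its conformal radius at $w$ is no larger than that of the slice. By the Schwarz lemma the two domains coincide.

$(c)$ Both the $\Psi_j$ and the mollifications of $\Psi=\psi(\cdot,iM)$ are continuous and converge to $\Psi$ in $W^{1,1}_\loc$. By Fubini's theorem, suitable subsequences converge in $W^{1,1}$, and hence uniformly, on almost every circle, with the same limit. The mollifications converge to $\Psi$ at every point, so this limit is $\Psi$. Now apply $(b)$.
\end{proof}

Convergence to a model need not be uniform from below, because the $\phi_j$ may have deep narrow wells. Part $(c)$ provides circles that avoid the wells, and we attach caps along these circles. Put
\[
Z=\{z'+\zeta X:z'\perp X,\ |z'|<1,\ |\zeta|<1\},\qquad Q_A=\overline Z\times[-A,A].
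\]
Note that $B_1\subset Z\subset\subset B_2$. If $n=1$, then $z'=0$.

\begin{definition}
A \emph{cap} for $\phi\in\G_L(B_2)$, with direction $X$, length $A$, height $\Gamma$ and slope $m$, consists of a function $\phi'\in\G_{2L}^X(B_2)$ and Borel sets $W\subset N\subset Z\times\R$, with $W\subset Q_A$, such that
\begin{itemize}
\item $\phi'=\phi$ outside $N$, and $0\le\phi'(z,u)-\phi(z,u)\le\Gamma+|\phi(z,0)|$;
\item over each line, $N$ is compact, $W$ is open, and $\phi'$ is smooth on $W$, with $\bdy_u\phi'=m$ and Levi coefficient $\ell\in[0,1]$.
\end{itemize}
Its \emph{gain} is $|Q_A|^{-1}\int_W\ell$, and its \emph{waste} is $|Q_A|^{-1}|N\setminus W|$.
\end{definition}

Let $\omega$ be psh on $B_2$. For almost every $z'$ in the unit ball of $X^\perp$, the function $\omega_{z'}(\zeta)=\omega(z'+\zeta X)$ has a least harmonic majorant $\hat\omega_{z'}$ on the unit disc. Set
\[
s(z')=\max\{s\in[0,1]:\ \omega_{z'}\le\hat\omega_{z'}-s(1-|\zeta|^2)\text{ for }|\zeta|<1\}.
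\]
The \emph{level} $\lev_X(\omega)$ is the mean of $s(z')$ over $|z'|<1$. The Green potential of a nonzero positive measure on the disc is at least a positive multiple of $1-|\zeta|^2$. Hence, for $0\le s_0<1$,
\begin{equation}\label{eq_lev}
\omega_{X\bar X}\ge s_0\text{ on }Z\ \Longrightarrow\ \lev_X(\omega)\ge s_0,\text{ with equality only if }\omega_{X\bar X}=s_0\text{ on }Z.
\end{equation}

\begin{lemma}\label{lem_cap}
Let $\phi_j\in\G_L(B_2)$ tend to $(\omega,m)$, and let $0<\tau<1$. There is an $A_0$ such that, for each $A\ge A_0$ and a suitable $\Gamma=\Gamma(A)$, infinitely many $\phi_j$ have a cap with direction $X$, length $A$, height $\Gamma$, slope $m$, gain at least $\lev_X(\omega)-\tau$, and waste at most $\tau$.
\end{lemma}

\begin{proof}
Pass to the subsequence in Lemma \ref{lem_cpt}$(c)$. Fix a sequence of radii $\varrho\uparrow1$, for each of which the conclusion of $(c)$ holds for almost every $z'$. Put $\tau'=\tau/10$ and $\varrho_0=1-\tau'$.

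Suppose $s(z')>\tau'$, and choose a rational $s\in(s(z')-\tau',s(z'))$. The Poisson integrals $\hat\omega^\varrho$ of $\omega_{z'}$ over $|\zeta|=\varrho$ converge locally uniformly to $\hat\omega_{z'}$. So, for $\varrho$ near $1$, the function $\hat\omega^\varrho-s(\varrho^2-|\zeta|^2)$ exceeds $\omega_{z'}$ by at least a positive constant on $|\zeta|\le\varrho_0$. It is continuous on $|\zeta|\le\varrho$ and equals $\omega_{z'}$ on the boundary circle. After lowering it slightly and approximating, we obtain
\[
q=s|\zeta|^2+(\text{a harmonic polynomial with rational coefficients})
\]
with $q>\omega_{z'}$ on $|\zeta|\le\varrho_0$ and $q<\omega_{z'}$ on $|\zeta|=\varrho$. There are countably many pairs $(q,\varrho)$. Discard the $z'$ with $s(z')\le\tau'$, and a further set of relative measure $\tau'$. On the remaining set we may then choose $(q,\varrho)$ as a Borel function of $z'$ with finitely many values.

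The Levi coefficient of $\kappa(\zeta,u)=q(\zeta)+\gamma(u)$ is
\[
s+\frac{\gamma''\,|q_\zeta|^2}{1+\gamma'^2}.
\]
Choose a smooth concave $\gamma$ with $\gamma(u)=mu$ for $|u|\le A$, and $\gamma'(u)=\mp2L$ for $\pm u\ge A+A'$. If $A'$ is large, we can keep $\gamma''$ so small that the Levi coefficient is positive on $\{|\zeta|\le1\}\times\R$ for each of our finitely many $q$. The number $A'$ does not depend on $A$.

For almost every remaining $z'$ and all $j\ge j(z')$, we have
\begin{equation}\label{eq_glue}
\kappa>\phi_j\ \text{ on }\{|\zeta|\le\varrho_0\}\times[-A,A],\qquad \kappa<\phi_j\ \text{ on }\{|\zeta|=\varrho\}\times\R .
\end{equation}
The first inequality follows from Lemma \ref{lem_cpt}$(a)$. The second follows from Lemma \ref{lem_cpt}$(c)$ when $|u|\le A+A'$, since $\gamma(u)\le mu$. It persists for larger $|u|$, where $\kappa$ decreases faster than $\phi_j$ can. For large $j$, \eqref{eq_glue} fails only on a set of $z'$ of relative measure less than $\tau'$, which we also discard.

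Over each line that remains, put $\phi_j'=\max(\phi_j,\kappa)$ for $|\zeta|\le\varrho$, and
\[
N=\{|\zeta|\le\varrho,\ \kappa\ge\phi_j\},\qquad W=\{|\zeta|<\varrho_0,\ |u|<A\}.
\]
Everywhere else put $\phi_j'=\phi_j$. By \eqref{eq_glue}, $\phi'_j\in\G^X_{2L}(B_2)$. Since $\kappa\le\Gamma-2L|u|$ for some $\Gamma>0$ independent of $j$, this is a cap of height $\Gamma$. Its gain is at least $\lev_X(\omega)-5\tau'$.

The part of $N\setminus W$ with $|u|\le A+A'$ has measure at most $(2\tau'+A'/A)|Q_A|$. Beyond $u=\pm(A+A')$, each slice of $N$ has length at most $L^{-1}(\kappa-\phi_j)_+$, evaluated at that value of $u$. So the rest of $N$ has measure at most $2L^{-1}\int_Z(\max|q|+|\omega|)+o(1)$ as $j\to\infty$. This integral does not depend on $A$. Hence the waste is at most $\tau$ if $A$, and then $j$, is large.
\end{proof}

\section{Local Estimates Via Chains of Frames}\label{sec_local}

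Call a frame $\fr$ \emph{adapted} to $\phi\in\G_L(U)$ if $B(z_0,10r)\subset U$,
\[
\phi^\fr(\cdot,0)\le1\ \text{ on }B_{10},\qquad\text{and}\qquad|\{z\in B_{10}:\phi^\fr(z,0)<-1\}|\le c_0 .
\]
The constant $c_0=c_0(n,L)<|B_{1/2}|$ is fixed by the next lemma.

\begin{lemma}\label{lem_engulf}
If $c_0$ is small enough, there is a $C=C(n,L)$ with the following property. Let $(z_0,r,\eps,h)$ and $(z_0',r,\eps,h')$ be adapted, with $|z_0-z_0'|\le4r$. Then $\eta(z)=\eps^{-1}(h'-h)(z_0+rz)$ satisfies
\[
\sup_{B_6}|\eta|\le C\big(1+\inf_{B_4}|\rea\eta|\big).
\]
\end{lemma}

\begin{proof}
Let $\fr$ be the first frame. For $z\in B_5$ outside a set of measure $2c_0$, both $\phi^\fr(z,0)$ and $\phi^\fr(z,\rea\eta)-\ima\eta$ lie in $[-1,1]$. There, $|\ima\eta|\le L|\rea\eta|+2$. If the lemma fails, take counterexamples $\eta_j$ with $c_0=1/j$ and $C=j$. A limit of $\eta_j/\sup_{B_6}|\eta_j|$ is a nonzero polynomial $\eta$ with $|\ima\eta|\le L|\rea\eta|$ on $B_5$, whose real part vanishes at a point of $\overline{B_4}$. Then $\eta$ vanishes at that point. This contradicts the open mapping theorem.
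\end{proof}

The next lemma drives an iteration of Campanato type.

\begin{lemma}\label{lem_tri}
There are $\theta\in(0,1/20)$, $C_0$ and $J$, depending only on $n$ and $L$, such that the following holds. If $(0,1,1,0)$ is adapted to $\phi\in\G_L(B_{10})$, then at least one of these statements is true.
\begin{itemize}
\item[$(i)$] The frame $(0,\theta,\theta^2,\eta)$ is adapted, for some $\eta\in\mathcal E$ with $|\eta|\le C_0$ on $B_{10}$.
\item[$(ii)$] $\int_{B_2\times[-J,J]}|\phi_u-m|>1/J$ for every $m\in\R$.
\item[$(iii)$] $\phi$ has a cap in a coordinate direction, of length and height at most $J$, with $\int_W\ell-|N\setminus W|\ge1/J$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\omega\le1$ is pluriharmonic on $B_1$, and $\omega\ge-1$ somewhere in $B_{1/2}$. Harnack's inequality bounds its $\mathcal C^3$ norm on $B_{1/2}$. So we can fix $\theta$ such that the Taylor polynomial $\omega_2$ of degree two satisfies $|\omega-\omega_2|\le\theta^2/2$ on $\overline{B_{10\theta}}$. For $|m|\le L$, write $\omega_2=\ima((1-im)\eta)$ with $\eta\in\mathcal E$. Then $|\eta|\le C_0$ on $B_{10}$ for a suitable $C_0$.

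If no $J$ works, let $\phi_j$ be a counterexample for $J=j$. Since $(ii)$ fails, a subsequence tends to a model $(\omega,m)$ on $B_2$. We have $\omega\le1$, and $\omega\ge-1$ outside a set of measure $c_0$. If $\omega$ is pluriharmonic on $B_1$, then \eqref{eq_shear} and Lemma \ref{lem_cpt}$(a)$ show that $(i)$ holds for large $j$, with the above $\eta$. Otherwise $\omega_{X\bar X}\ne0$ on $B_1$ for some coordinate vector $X$. Then $\lev_X(\omega)>0$ by \eqref{eq_lev}, and Lemma \ref{lem_cap} with $\tau=\lev_X(\omega)/3$ gives $(iii)$ for infinitely many $j$. Either case is a contradiction.
\end{proof}

For the rest of this section and the next, $U$ is a ball, $\phi\in\G_L(U)$ is $\Lambda$-Lipschitz in all variables, and $Y\subset U\times\R$ is compact. Fix a compact neighborhood $Y'\subset U\times\R$ of $Y$. The constants $c$, $C$ and $\lam_0$ may depend on $n$, $L$, $\Lambda$, $U$, $Y$, $Y'$ and a bound for $|\phi(\cdot,0)|$. They do not depend on the parameter $\lam\ge\lam_0$. Put
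\[
r_k=10\Lambda\theta^k/\lam,\qquad\eps_k=\lam r_k^2 .
\]

For $p=(z_0,u_0)\in Y$, let $h_0$ be the constant $u_0+i\phi(p)$. The frame $\fr_0=(z_0,r_0,\eps_0,h_0)$ is adapted, because $\eps_0=10\Lambda r_0$. As long as $\phi^{\fr_k}$ satisfies $(i)$ of Lemma \ref{lem_tri}, choose such an $\eta$ and set
\[
h_{k+1}(z_0+r_kz)=h_k(z_0+r_kz)+\eps_k\eta(z),\qquad \fr_{k+1}=(z_0,r_{k+1},\eps_{k+1},h_{k+1}).
\]
We call this finite or infinite sequence of adapted frames the \emph{chain} of $p$. The choices need not be measurable in $p$. Note that $\rea h_k(z_0)=u_0$. Summing geometric series gives, for $l\ge k$,
\begin{equation}\label{eq_chain}
|h_l-h_k|\le C\eps_k,\qquad|\nabla h_l|\le C,\qquad|\phi(z,\rea h_l(z))-\ima h_l(z)|\le Cr_l\qquad\text{on }B(z_0,10r_l).
\end{equation}
The third bound follows from the second and adaptedness. For an infinite chain it shows that $h_l(z_0)\to h_0$, and therefore
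\begin{equation}\label{eq_center}
|h_k(z_0)-h_0|\le C\eps_k .
\end{equation}
Frames that are $i$ steps apart are related by
\begin{equation}\label{eq_anc}
\phi^{\fr_k}(z,u)=\theta^{-2i}\Big(\phi^{\fr_{k-i}}\big(\theta^iz,\theta^{2i}u+\rea\eta(z)\big)-\ima\eta(z)\Big),
\end{equation}
where $\eta$ lies in a bounded subset of $\mathcal E$ that does not depend on $k$.

Let $Q\subset\overline{B_2}\times\R$ be a compact neighborhood of the origin. The set $\Phi'_{\fr_k}(Q)$ is called the \emph{plate} of shape $Q$, center $p$ and generation $k$. It has measure $r_k^{2n}\eps_k|Q|$ and diameter at most $C_Qr_k$. A point with an infinite chain is a \emph{Lebesgue point} of a function $f$ if $f\circ\Phi'_{\fr_k}\to f(p)$ in $L^1_\loc(\C^n\times\R)$.

\begin{lemma}\label{lem_vit}
Fix $\lam$ and $Q$.
\begin{itemize}
\item[$(a)$] A family of plates of shape $Q$, with set of centers $E$, has a disjoint subfamily of total measure at least $c_Q|E|$. The constant $c_Q>0$ is independent of $\lam$.
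\item[$(b)$] If each point of $E$ is the center of arbitrarily small plates of the family, the subfamily can be chosen to cover almost all of $E$.
\item[$(c)$] If $f$ is bounded and measurable, almost every point with an infinite chain is a Lebesgue point of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose a plate $T=\Phi'_{\fr_k}(Q)$ meets a plate $T'$ of generation $l\ge k$, whose chain has polynomials $h'_j$. At a common point, $|\rea(h_l'-h_k)|\le C_Q\eps_k$. By \eqref{eq_chain}, the same holds for $\rea(h'_k-h_k)$. Lemma \ref{lem_engulf} gives $|h_k'-h_k|\le C_Q\eps_k$ on $B(z_0,6r_k)$. Using \eqref{eq_chain} again, we find
\[
T'\subset T^*:=\Phi'_{\fr_k}(\overline{B_6}\times[-C_Q,C_Q]).
\]
The rest is Vitali's argument. Choose a maximal disjoint family in generation $0$, extend it maximally in generation $1$, and so on. Every plate meets a chosen plate $T$ of the same or an earlier generation, and so lies in $T^*$. This gives $(a)$. Under the hypothesis of $(b)$, a point of $E$ outside the first $i$ chosen plates lies in $T^*$ for a later one. Since $\sum|T^*|<\infty$, this gives $(b)$.

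By $(a)$, the maximal operator over plates of shape $Q$ is of weak type $(1,1)$, in outer measure. Approximation by continuous functions gives $f\circ\Phi'_{\fr_k}\to f(p)$ in $L^1(Q)$ almost everywhere. Apply this to $Q=\overline{B_2}\times[-A,A]$ for all integers $A\ge1$. Any compact set in the frame $\fr_k$ lies in one such $Q$ in the frame $\fr_{k-i}$, with $i$ and $A$ independent of $k$. This proves $(c)$.
\end{proof}

\noindent{\bf Gluing caps.} Take finitely many frames from our chains, of radii $r^{(i)}$. Suppose each rescaled function has a cap of direction $X$ and height $\Gamma_i$. Carry these caps back to $U\times\R$. We obtain functions $\phi'_i$, extended by $\phi$, sets $W_i\subset N_i$, and Levi coefficients $\lam\ell_i$ with $0\le\ell_i\le1$. Assume that the $W_i$ are disjoint, and put
\[
\phi^*=\max_i\phi_i',\qquad W_i^*=W_i\setminus\bigcup_{i'\ne i}N_{i'},\qquad\ell^*=\lam\sum_i\ell_i1_{W_i^*}.
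\]
Then $\phi^*\in\G^X_{2L}(U)$, and $\phi^*=\phi_i'$ on $W_i^*$. By Lemma \ref{lem_smooth}, $\ell^*$ is an $X$-minorant of $\phi^*$. By \eqref{eq_chain} and disjointness,
\begin{equation}\label{eq_star}
0\le\phi^*-\phi\le C\max_i(\Gamma_i+1)r^{(i)},\qquad\Big|\bigcup_iN_i\setminus\bigcup_iW_i^*\Big|\le\sum_i|N_i\setminus W_i| .
\end{equation}

\begin{lemma}\label{lem_main}
There are measurable sets $G_\lam\subset Y$, consisting of points with infinite chains, such that $|Y\setminus G_\lam|\to0$ as $\lam\to\infty$. Moreover, there are dimensional constants $L\ge L_d>0$ such that, with this $L$, the condition $|\phi_u|\le L_d$ implies
\begin{equation}\label{eq_weak}
|Y\setminus G_\lam|\le C\lam^{-d/(d+2)} .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound the outer measure of the set of points with finite chains. The last frame of such a chain satisfies $(ii)$ or $(iii)$ of Lemma \ref{lem_tri}. We use its plate of shape $Q=\overline{B_2}\times[-J,J]$. These plates lie in $Y'$ and have diameter at most $C/\lam$.

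$\bm{1.}$ Let $E$ be the set of points where $(ii)$ occurs. Given $\tau>0$, choose a continuous $f$ with $\int_{Y'}|\phi_u-f|<\tau$. For large $\lam$, the oscillation of $f$ on each plate is less than $1/(2J|Q|)$. Then the mean of $|\phi_u-f|$ over the last plate of any point of $E$ is at least $1/(2J|Q|)$. Lemma \ref{lem_vit}$(a)$ gives $|E|\le C\tau$. So $|E|\to0$ as $\lam\to\infty$. If $|\phi_u|\le1/(J|Q|)$, then $E$ is empty.

$\bm{2.}$ Let $E$ be the set of points where $(iii)$ occurs with a given coordinate direction $X$. Choose finitely many disjoint last plates of total measure at least $c|E|$, and glue their caps. By $(iii)$ and \eqref{eq_star},
\[
\int\ell^*\ge c\lam|E|,\qquad0\le\ell^*\le\lam,\qquad0\le\phi^*-\phi\le1 .
\]
Apply \eqref{eq_min} to $\phi^*$, with $g\equiv iM$ and $M=\sup|\phi(\cdot,0)|+2$. The function on the left of \eqref{eq_min}, before differentiation, is bounded by $C$. Testing against a fixed cutoff gives $\int\ell^*P^2\le C$, where $P=P(z,iM;u)$ belongs to $\phi^*$. Choose $b>1$ with $b\arctan(2L)<\pi/2$. H\"older's inequality and Lemma \ref{lem_harm}$(b)$ yield
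\[
c|E|\le\int\frac{\ell^*}\lam\le\Big(\int\frac{\ell^*}{\lam}P^2\Big)^{\frac{b-1}{b+1}}\Big(\int_{Y'}P^{1-b}\Big)^{\frac2{b+1}}\le C\lam^{-\frac{b-1}{b+1}} .
\]
This proves the first claim. For the second, take $L$ so small that $b=d+1$ is allowed, and let $L_d=\min\{L,1/(J|Q|)\}$.
\end{proof}

\section{Proof of Theorem \ref{thm_levi}}\label{sec_levi}

Fix a countable dense set $\mathcal X$ of unit vectors in $\C^n$. We first prove a version of the theorem in a chart.

\begin{lemma}\label{lem_levi}
For almost every $p=(z_0,u_0)\in G_\lam$ there is a Hermitian form $H_p$, measurable in $p$ and with eigenvalues in $[0,\lam]$, such that the following hold.
\begin{itemize}
\item[$(a)$] Let $w=a(z)$ be the complex tangent hyperplane at $p^*$. There are holomorphic quadratic forms $q_r$, with $\|q_r\|=o(\log\frac1r)$, such that for $\fr(r)=(z_0,r,r^2,a+q_r(\cdot-z_0))$ the functions $\phi^{\fr(r)}$ tend to the model $(H_p,\phi_u(p))$ on $\C^n$ as $r\to0$.
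\item[$(b)$] For $X\in\mathcal X$, the function $H(X)1_{G_\lam}$ is an $X$-minorant of $\phi$. Every bounded $X$-minorant is at most $H(X)$ almost everywhere on $G_\lam$.
\item[$(c)$] For $X\in\mathcal X$, the functions $\phi^{\fr(r)}$ have uniformly bounded $X$-minorants that converge to the constant $H_p(X)$ in $L^1_\loc$.
\end{itemize}
\end{lemma}

\begin{proof}
After removing a null set from $G_\lam$, we may assume that each $p\in G_\lam$ is a point of differentiability of $\phi$ and a Lebesgue point of $\phi_u$. Put $m=\phi_u(p)$. By \eqref{eq_anc}, the functions $\phi^{\fr_k}(\cdot,0)$ are locally uniformly bounded above on $\C^n$. So each subsequence of $\phi^{\fr_k}$ has a further subsequence that tends to a model $(\omega,m)$ on $\C^n$. We call $\omega$ a \emph{blow-up} at $p$.

A blow-up satisfies $\omega\le1$ on $B_{10}$, and $\omega\ge-1$ on a subset of $B_1$ of positive measure. Taking means over circles of radius $8$, we see that an inequality $\omega_{X\bar X}\ge s_0$ on $\C^n$ forces $s_0<1$. By \eqref{eq_anc} and \eqref{eq_shear}, for each $i$ there is another blow-up $\omega_i$ at $p$ such that
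\begin{equation}\label{eq_scale}
\omega(z)-\theta^{-2i}\omega_i(\theta^iz)\ \text{ is a pluriharmonic polynomial of degree at most two.}
\end{equation}

$\bm{1.}$ \emph{If $\ell$ is a bounded $X$-minorant of $\phi$, then at almost every $p\in G_\lam$ all blow-ups satisfy $\lam\,\omega_{X\bar X}\ge\ell(p)$.}

Let $p$ be a Lebesgue point of $\ell$. The minorants $\lam^{-1}\ell\circ\Phi'_{\fr_k}$ of $\phi^{\fr_k}$ converge to the constant $s=\ell(p)/\lam$. On any ball, and for large $M$, Lemma \ref{lem_closed} with $g\equiv iM$ and \eqref{eq_half} give
\[
\big[-\log(M-\omega)\big]_{X\bar X}\ge\frac s{M-\omega}.
\]
Multiply by $M$ and let $M\to\infty$.

$\bm{2.}$ \emph{Let $E\subset G_\lam$ be any set, and $\hat E\subset G_\lam$ a measurable hull of it. Let $f\ge0$ be continuous on $U\times\R$. If each $p\in E$ has a blow-up with $\lam\lev_X(\omega)\ge f(p)$, then $f1_{\hat E}$ is an $X$-minorant of $\phi$.}

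Fix $\tau\in(0,1)$, and let $A_0(p)$ be given by Lemma \ref{lem_cap}. Outer measure is continuous along increasing sequences. So, for some $A$, the set $E'=\{p\in E:A_0(p)\le A\}$ has $|E'|>|E|-\tau$. Choose an open set $O\supset\hat E$ with $|O\setminus\hat E|<\tau$.

Each $p\in E'$ is the center of arbitrarily small plates of shape $Q_A$ that carry a cap with slope $\phi_u(p)$, height $\Gamma(p)$, gain at least $f(p)/\lam-\tau$, and waste at most $\tau$. Keep only those plates that lie in $O$, have diameter less than $\tau$, satisfy $(\Gamma(p)+1)r_k<\tau$, and on which $|\phi_u-\phi_u(p)|$ has mean less than $\tau$. By Lemma \ref{lem_vit}$(b)$, finitely many disjoint plates of this kind have total measure at least $|E|-2\tau$. Their union differs from $\hat E$ by a set of measure at most $4\tau$.

Glue their caps, and call the results $\phi^\tau$ and $\ell^\tau$. On $W_i^*$, the derivative $\bdy_u\phi^\tau$ equals the value of $\phi_u$ at the center of the plate. Outside $\bigcup N_i$ it equals $\phi_u$. By \eqref{eq_star}, the remaining set has measure at most $C\tau$. Hence, as $\tau\to0$,
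\[
\phi^\tau\to\phi\ \text{ uniformly},\qquad\int|\bdy_u\phi^\tau-\phi_u|\to0,\qquad\liminf\int\chi\,\ell^\tau\ge\int_{\hat E}\chi f
\]
for every continuous $\chi\ge0$. Since $0\le\ell^\tau\le\lam$, there is a weak-$*$ limit along a sequence. It dominates $f1_{\hat E}$, and it is an $X$-minorant of $\phi$ by Lemma \ref{lem_closed}.

$\bm{3.}$ \emph{At almost every point, all blow-ups have the same constant complex Hessian.}

Let $H_X(p)$ be the supremum of $\lam\lev_X(\omega)$ over all blow-ups at $p$. For rational $s\ge0$, let $E_s=\{H_X>s\}$. By $\bm2$, the function $s1_{\hat E_s}$ is an $X$-minorant. By $\bm1$, at almost every point of $\hat E_s$ all blow-ups satisfy $\lam\omega_{X\bar X}\ge s$. By \eqref{eq_lev}, $H_X\ge s$ at these points. It follows that $H_X=\sup_ss1_{\hat E_s}$ almost everywhere, so $H_X$ is measurable. It also follows that, at almost every $p$, all blow-ups satisfy
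\[
\omega_{X\bar X}\ge H_X(p)/\lam\ge\lev_X(\omega).
\]
The equality case of \eqref{eq_lev} gives $\omega_{X\bar X}=H_X(p)/\lam$ on $Z$. As this holds for all blow-ups at $p$, \eqref{eq_scale} extends it to $\C^n$.

Let $X$ range over $\mathcal X$. We conclude that, for almost every $p$, there is a Hermitian form $H_p$ with $H_p(X)=H_X(p)$ such that $\omega-H_p/\lam$ is pluriharmonic for every blow-up $\omega$. The second claim in $(b)$ now follows from $\bm1$. For the first, apply $\bm2$ to an increasing sequence of compact sets on which $H_X$ is continuous and which exhaust almost all of $G_\lam$.

$\bm{4.}$ \emph{Removal of the pluriharmonic part.}

By Harnack's inequality, the functions $\omega-H_p/\lam$ have uniformly bounded third derivatives on $B_1$. By \eqref{eq_scale}, their third derivatives are $O(\theta^i)$ on $B_{\theta^{-i}}$. So they are polynomials of degree at most two.

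Choose $\eta_k\in\mathcal E$ so that $\ima((1-im)\eta_k)$ is as close as possible to $\phi^{\fr_k}(\cdot,0)-H_p/\lam$ in $L^1(B_1)$. The $\eta_k$ are bounded. Replace $h_k$ by
\[
\tilde h_k(z_0+r_kz)=h_k(z_0+r_kz)+\eps_k\eta_k(z).
\]
By \eqref{eq_shear}, in the new frames the whole sequence of rescaled functions tends to $(H_p/\lam,m)$. The polynomials $\eps_k^{-1}(\tilde h_{k+1}-\tilde h_k)(z_0+r_kz)$ are bounded in $\mathcal E$. By \eqref{eq_shear} again, any limit $\eta$ of them has $\ima((1-im)\eta)=0$, so $\eta=0$. Hence the constant, linear and quadratic Taylor coefficients of $\tilde h_{k+1}-\tilde h_k$ at $z_0$ are $o(r_k^2)$, $o(r_k)$ and $o(1)$, respectively.

Summing, we find an affine function $a$ that differs from the affine part of $\tilde h_k$ by $o(r_k^2)$ on $B(z_0,r_k)$. The quadratic part of $\tilde h_k$ has norm $o(k)$. Let $q_r$ be this quadratic part when $r_{k+1}<r\le r_k$. Then $\phi^{\fr(r)}$ tends to $(H_p,m)$. In particular, the function $\phi(z,\rea a(z))-\ima a(z)$ has mean absolute value $o(r)$ on $B(z_0,r)$. So it vanishes to first order at $z_0$, and $w=a(z)$ is the complex tangent hyperplane at $p^*$. This proves $(a)$.

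The frames $\fr(r)$ and $\fr_k$ differ by changes of coordinates that range over a compact family. So $(c)$ holds whenever $p$ is a Lebesgue point of $H(X)1_{G_\lam}$ for all $X\in\mathcal X$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm_levi}.} Let $\phi$ be a chart, and $Y$ a small compact neighborhood of the origin. By Lemma \ref{lem_main}, the conclusions of Lemma \ref{lem_levi} hold at almost every $p\in Y$ for some integer $\lam$. Put $m=\phi_u(p)$ and $\nu=(1+|\nabla\phi(p)|^2)^{1/2}$. The unitary coordinates of Definition \ref{def_levi} at $p^*$ have the form
\[
\hat z=\mathsf A(z-z_0)+(w-a(z))\mathsf b,\qquad\hat w=\beta\,(w-a(z)),
\]
where $\beta=(1-im)/\nu$, $\mathsf b\in\C^n$, and $\mathsf A$ is a matrix with $|\beta\det\mathsf A|=1$. Rescale these coordinates using $\hat q_r=\beta\,q_r\circ\mathsf A^{-1}$. Since $r\|q_r\|^2\to0$, the transition maps from the frame $\fr(r)$ to the rescaled coordinates converge locally uniformly to $(z,w)\mapsto(\mathsf Az,\beta w)$. By Lemmas \ref{lem_levi}$(a)$ and \ref{lem_cpt}$(a)$, a Levi form at $p^*$ is given by
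\begin{equation}\label{eq_LH}
\Lv_{p^*}=\nu^{-1}H_p\circ\mathsf A^{-1},\qquad\det\Lv_{p^*}=\nu^{-d-1}(1+m^2)\det H_p .
\end{equation}

For uniqueness, carry a second Levi form and its quadratic forms back to the chart, obtaining $H'$ and $q'_r$. Suppose $\eta_r=q_r'-q_r$ is unbounded as $r\to0$. Then, along a sequence, $\eta_r(z)\to\infty$ within the cone $\{v<-2L|u|\}$, uniformly on some small ball $B$. For a large fixed $M$ and small $r$, the second convergence shows that the points $(z,iM+\eta_r(z))$, $z\in B$, lie above the graph of $\phi^{\fr(r)}$. The Lipschitz condition then gives $\phi^{\fr(r)}(\cdot,0)\to-\infty$ on $B$, which is false. So $\eta_r$ is bounded. By \eqref{eq_shear}, the Hermitian form $H'-H_p$ is pluriharmonic, and hence zero. In particular, $H_p$ does not depend on $\lam$ or $L$. \qed

\section{Proof of Theorem \ref{thm_berg}}\label{sec_berg}

Let $p$ be a point as in Lemma \ref{lem_levi}. Put $H=H_p$, $m=\phi_u(p)$, $\xi=v-mu-H(z)$ and $S=\{\xi>0\}$. If $H$ is definite, $S$ is a linear image of the Siegel domain. Otherwise $S$ has a factor $\C$. In both cases
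\[
K_S=\frac{d!}{4\pi^d}\,(1+m^2)\det H\ \xi^{-d-1}.
\]

\begin{lemma}\label{lem_berg}
Let $r_j\to0$, $\Om_j=\Phi_{\fr(r_j)}^{-1}(\Om)$, and $x_j\to x\in S$. Then $K_{\Om_j}(x_j)\to K_S(x)$.
\end{lemma}

\begin{proof}
Put $\phi_j=\phi^{\fr(r_j)}$. On any fixed bounded set, $\Om_j=\Om_{\phi_j}$ for large $j$. Every domain $S'\subset\subset S$ eventually lies in $\Om_j$, and $K_{S'}(x)$ decreases to $K_S(x)$ as $S'$ exhausts $S$. Hence $\limsup K_{\Om_j}(x_j)\le K_S(x)$. It remains to prove the opposite inequality when $H$ is definite, and we may pass to subsequences. The point is to show that the wells of $\phi_j$ are small in capacity, and not only in measure.

$\bm{1.}$ Let $\Hs_j$ be the density of the absolutely continuous part of the complex Hessian of $\psi_j$ in all $d$ variables. Let $\Hs$ be the complex Hessian of the limit $\psi=-\log\xi+\text{const}$. We claim that $\Hs_j\to\Hs$ locally in measure on $S$.

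Fix $X\in\mathcal X$, and apply \eqref{eq_min} to the minorants of Lemma \ref{lem_levi}$(c)$ and to all affine $g$. By Lemma \ref{lem_harm}$(a)$, Fatou's lemma and \eqref{eq_half}, along a subsequence the right-hand sides have lower limit at least $H(X)/\xi$ almost everywhere on $S$. After truncating them at $H(X)/\xi$, we obtain functions $f_j$ such that $f_j\to H(X)/\xi$ in $L^1_\loc(S)$ and, almost everywhere,
\begin{equation}\label{eq_schur}
\Hs_j\big((X,\alpha)\big)\ge f_j\quad\text{for all }\alpha\in\C.
\end{equation}
Let $V=(X,\alpha(z))$ be the smooth $(1,0)$ vector field that annihilates $\xi$, so that $\Hs(V)=H(X)/\xi$. The Hessians of the $\psi_j$ are positive and converge weakly to $\Hs$. So $\limsup\int\chi\Hs_j(V)\le\int\chi\Hs(V)$ for test functions $\chi\ge0$. With \eqref{eq_schur}, this gives $\Hs_j(V)-f_j\to0$ in $L^1_\loc$.

For $e=(0,1)$ we have $\Hs_j(e)=\frac14\exp(2\psi_j)\to\Hs(e)$. Minimizing \eqref{eq_schur} over $\alpha$ gives
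\[
|\Hs_j(V,e)|^2\le(\Hs_j(V)-f_j)\,\Hs_j(e).
\]
So $\Hs_j(V,e)\to0=\Hs(V,e)$ in measure. Finally, $V$ is linear in $X$, and finitely many $X\in\mathcal X$ suffice to determine a Hermitian form. The claim follows.

$\bm{2.}$ Given $R,\gamma>0$, consider the compact sets
\[
\Sigma_j=\{z\in\overline{B_R}:\ \phi_j(z,u)\le H(z)+mu-\gamma\text{ for some }|u|\le R\}.
\]
Choose a closed disc $\Delta$ with $\overline{B_{R+1}}\times\Delta\subset S$. By Lemma \ref{lem_cpt}$(b)$, there is a $\gamma'>0$ such that $\psi_j<\psi-\gamma'$ on $\Sigma_j\times\Delta$ for all large $j$. By $\bm1$ and Lemma \ref{lem_capac} of the appendix, there are psh functions with values in $[-1,0]$, on a ball containing $\overline{B_{R+1}}\times\Delta$, that equal $-1$ near $\Sigma_j\times\Delta$ and tend to $0$ in $L^1$. Average them over $w\in\Delta$ and mollify slightly. This gives smooth psh functions $\tau_j(z)$ near $\overline{B_R}$ with
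\[
-1\le\tau_j\le0,\qquad\tau_j=-1\text{ on }\Sigma_j,\qquad\tau_j\to0\text{ in }L^1(B_R).
\]

$\bm{3.}$ We now localize with a cutoff of Donnelly--Fefferman type \cite{DF}. Let $f$ be the Bergman kernel of $S$ with second variable $x$. By its explicit formula, $f$ is holomorphic on $\{\xi>-\xi(x)\}$. Fix $0<\gamma<\frac14\min\{\xi(x),1\}$. The function $g=-\log|(1-im)w+2i|$ is negative and pluriharmonic near $\{\xi\ge-2\gamma\}$. It tends to $-\infty$ at infinity in this set, because $H$ is definite. So, for each $M>0$,
\[
O=\{\xi>-2\gamma,\ g>-M\}
\]
is bounded. Choose $R$ with $\overline O\subset\{|z|<R,\ |u|<R\}$, and put $t_j=g/M+\tau_j$. For large $j$, at each point of $\Om_j\cap\bdy O$ either $g=-M$, or $\xi=-2\gamma$ and so $z\in\Sigma_j$. In both cases $t_j\le-1$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[-\frac14,\infty)$. Fix a smooth convex $\vartheta$ with $\vartheta=0$ on $(-\infty,-\frac34]$ and $\vartheta''\ge1$ on $[-\frac12,0]$. When extended by zero outside $O$, the functions $\chi(t_j)f$ and $b_j=\vartheta(t_j)$ are smooth on $\Om_j$. Moreover, $b_j$ is psh, $0\le b_j\le\vartheta(0)$, and the form $\alpha_j=\bar\bdy(\chi(t_j)f)$ satisfies
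\[
i\,\bar\alpha_j\wedge\alpha_j\le|\chi'(t_j)f|^2\;i\bdy\bar\bdy b_j .
\]
Apply H\"ormander's $L^2$ estimate \cite{Ho1} on the bounded pseudoconvex domain $\Om_j$, with weight $b_j+\eps(|z|^2+|w|^2)$, and let $\eps\to0$. We obtain $y_j$ with $\bar\bdy y_j=\alpha_j$ and
\[
\int_{\Om_j}|y_j|^2\le e^{\vartheta(0)}\int_{\Om_j\cap O}|\chi'(t_j)f|^2 .
\]
The function $F_j=\chi(t_j)f-y_j$ is holomorphic on $\Om_j$. On $O$, the function $f$ is bounded, while $1_{\Om_j}\to1_S$ and $t_j\to g/M$ in measure. Hence
\[
\limsup_j\int_{\C^d}|1_{\Om_j}F_j-1_Sf|^2\le C\int_{S\cap\{g\le-M/4\}}|f|^2 ,
\]
with an absolute constant $C$. The right-hand side tends to $0$ as $M\to\infty$. A diagonal choice therefore gives holomorphic $F_j$ with $1_{\Om_j}F_j\to1_Sf$ in $L^2(\C^d)$. Then
\[
K_{\Om_j}(x_j)\ge\frac{|F_j(x_j)|^2}{\|F_j\|^2}\longrightarrow\frac{|f(x)|^2}{\|f\|^2}=K_S(x).\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem \ref{thm_berg}.} Let $x\to p^*$ nontangentially, and put $r^2=|x-p^*|$. The point $\Phi_{\fr(r)}^{-1}(x)$ has $z=O(r)$, bounded $w$, and $\xi=\nu r^{-2}\dist(x,\bdy\Om)+o(1)$. So it stays in a compact subset of $S$. The complex Jacobian of $\Phi_{\fr(r)}$ is $r^{d+1}$. Lemma \ref{lem_berg} and \eqref{eq_LH} now give \eqref{eq_horm}.

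Let $F$ be a bi-Lipschitz biholomorphism. Its derivative is bounded and holomorphic. By the Fatou theorem for Lipschitz domains (see \cite{Da}), it has a nontangential limit $F'(p)$ at almost every $p\in\bdy\Om$, and this limit is invertible. If there is also a tangent hyperplane at $p$, the Lipschitz bound gives
\[
F(x)=F(p)+F'(p)(x-p)+o(|x-p|),\qquad x\in\overline\Om.
\]
Let $\mu$ be the factor by which $F'(p)$ multiplies distances to the tangent hyperplane. The area formula gives $F^*\se=\mu^{-1}|\det F'|^2\se$. The transformation rule for the Bergman kernel and \eqref{eq_horm} give $\det\Lv_{F(p)}=\mu^{d+1}|\det F'(p)|^{-2}\det\Lv_p$ almost everywhere. Together these yield \eqref{eq_law}. \qed

\section{Proof of Theorem \ref{thm_vol}}\label{sec_vol}

Take a chart $\phi$, a small compact neighborhood $Y$ of the origin, and a small $t_0>0$. For $p\in Y$ and $0<t<t_0$, put
\[
k(p,t)=t^{d+1}K_\Om(p^*+(0,it)),\qquad k^*(p)=\sup_{0<t<t_0}k(p,t).
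\]
By Theorem \ref{thm_berg} and \eqref{eq_LH}, $k(p,t)$ tends almost everywhere, as $t\to0$, to a limit $k(p)$. We have
\begin{equation}\label{eq_dens}
k=\frac{d!}{4\pi^d}(1+\phi_u^2)\det H,\qquad k^{\frac1{d+1}}\,dz\,du=\Big(\frac{d!}{(4\pi)^d}\Big)^{\frac1{d+1}}\sigma_\Om ,
\end{equation}
where $dz\,du$ is Lebesgue measure on $Y$.

$\bm{1.}$ We first show that $(k^*)^{1/(d+1)}$ is integrable. Let $\Om$ be $\mathcal C^1$-smooth. We may then choose the chart with $|\phi_u|\le L_d$. We claim that $k^*\le C\lam^n$ on $G_\lam$, for all large $\lam$.

Let $C_1$ be a large constant. The domain contains a ball of radius $ct$ about $p^*+(0,it)$, so
\begin{equation}\label{eq_triv}
k(p,t)\le Ct^{-n}.
\end{equation}
This proves the claim for $t\ge C_1\eps_0$, since $\eps_0$ is comparable to $1/\lam$. For smaller $t$, choose $l$ with $C_1\eps_l\le t<C_1\eps_{l-1}$. By \eqref{eq_center}, our point has coordinates $(0,iy)$ in the frame $\fr_l$, with $y\ge C_1-C$. As the frame is adapted, the rescaled domain contains $B_1\times\{|w-iy|<1\}$. Hence $K_\Om\le Cr_l^{-2n}\eps_l^{-2}=C\lam^n\eps_l^{-d-1}$ at our point, and the claim follows.

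By \eqref{eq_weak}, we now have $|\{k^*>C\lam^{n}\}|\le C\lam^{-d/(d+2)}$. This gives the integrability, because
\begin{equation}\label{eq_exp}
\frac n{d+1}=\frac{d-1}{d+1}<\frac d{d+2}.
\end{equation}

If $\Om$ is convex, let $R(p)$ be the radius of the largest ball in $\Om$ whose boundary contains $p^*$. Comparison with this ball for $t\le cR(p)$, and \eqref{eq_triv} for larger $t$, give $k^*\le CR^{-n}$. By \cite{SW}, $R^{-\alpha}$ is integrable for $0<\alpha<1$. This settles the convex case.

$\bm{2.}$ As in \cite{SW}, the volume formula follows by dominated convergence. Let $\chi$ be continuous on $\C^d$ and supported sufficiently close to the origin. With $t=y\,\delta^{1/(d+1)}$,
\[
\delta^{-\frac1{d+1}}\int_{\{K_\Om>1/\delta\}}\chi=\int_Y\int_0^{t_0\delta^{-1/(d+1)}}\chi(p^*+(0,it))\,1_{\{y^{d+1}<k(p,t)\}}\,dy\,dp .
\]
By $\bm1$, the right-hand side tends to $\int_Y\chi(p^*)k(p)^{1/(d+1)}dp$, which is finite. Since $K_\Om$ is bounded on compact subsets of $\Om$, a partition of unity and \eqref{eq_dens} prove $(i)$. For a general Lipschitz domain, Fatou's lemma gives the lower bound mentioned in the introduction.

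$\bm{3.}$ We turn to $(ii)$. Near a point of $\bdy\Om$, the graph functions of the $\Om_j$ converge in $\mathcal C^1$. Extend them all by \eqref{eq_chart}, with the same small $L_0$ and $c$. We obtain uniformly Lipschitz charts $\phi_j$ such that $|\bdy_u\phi_j|\le L_d$, $\phi_j\to\phi$ uniformly, and $\bdy_u\phi_j\to\phi_u$ in $L^1_\loc$ and uniformly on $Y$. Let $H^j$, $G^j_\lam$ and $k_j$ be the associated objects.

We have $k_j\le C\lam^n$ on $G^j_\lam$, and \eqref{eq_weak} holds uniformly in $j$. By \eqref{eq_exp}, the functions $k_j^{1/(d+1)}$ are uniformly integrable on $Y$. So their integrals over $Y\setminus G_\lam^j$ tend to zero as $\lam\to\infty$, uniformly in $j$.

Fix $\lam$. Any subsequence has a further subsequence along which $H^j1_{G^j_\lam}$ has a weak-$*$ limit $H^*$. By Lemmas \ref{lem_levi}$(b)$ and \ref{lem_closed}, $H^*(X)$ is an $X$-minorant of $\phi$ for each $X\in\mathcal X$. By Lemma \ref{lem_levi}$(b)$ again, $H^*\le H$ almost everywhere on $Y$. The function $\det^{1/(d+1)}$ is concave and increasing on positive semidefinite $n\times n$ matrices. Therefore, for continuous $\chi\ge0$,
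\[
\limsup_j\int_{G^j_\lam}\chi\,k_j^{\frac1{d+1}}\le\int_Y\chi\,k^{\frac1{d+1}} .
\]
Let $\lam\to\infty$, sum over a partition of unity, and use \eqref{eq_dens}. This proves $(ii)$. \qed

\section{Appendix: A Criterion for Convergence in Capacity}

We use the pluripotential theory of Bedford and Taylor \cite{BT}. For a ball $\mathbb B\subset\C^d$ and an open set $E\subset\subset\mathbb B$, the capacity $\operatorname{Cap}(E,\mathbb B)$ is the supremum of $\int_E(dd^ch)^d$ over psh functions $h:\mathbb B\to[-1,0]$. It is subadditive in $E$ and decreases as $\mathbb B$ grows. The relative extremal function $h_E:\mathbb B\to[-1,0]$ is psh, equals $-1$ on $E$, tends to $0$ at $\bdy\mathbb B$, and has total Monge--Amp\`ere mass $\operatorname{Cap}(E,\mathbb B)$. An inequality of B{\l}ocki \cite{Bl} gives
\begin{equation}\label{eq_blocki}
\int_{\mathbb B}|h_E|^d\le C_{\mathbb B}\int_{\mathbb B}(dd^ch_E)^d=C_{\mathbb B}\operatorname{Cap}(E,\mathbb B).
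\end{equation}

\begin{lemma}\label{lem_capac}
Let $f$ be smooth and psh on an open set $V\subset\C^d$. Let $f_j$ be continuous psh functions that converge to $f$ in $L^1_\loc(V)$. Suppose the densities of the absolutely continuous parts of their complex Hessians converge locally in measure to the complex Hessian of $f$. Let $\gamma>0$, let $V'\subset\subset V$ be open, and let $\mathbb B\supset\supset V'$ be a ball. Then the sets $E_j=V'\cap\{f_j<f-\gamma\}$ satisfy $h_{E_j}\to0$ in $L^1(\mathbb B)$.
\end{lemma}

\begin{proof}
By \eqref{eq_blocki}, it suffices to show that the capacities tend to zero. After covering $V'$ by small balls and rescaling, we may assume that $V'=\{|x|<1\}$ and $\mathbb B=\{|x|<2\}\subset\subset V$. Put $g=f+3\gamma(|x|^2-2)$. Let $\chi$ be smooth and convex, with $\chi(t)=0$ for $t\le-\gamma$ and $\chi(t)=t$ for $t\ge\gamma$. The functions
\[
\tilde f_j=g+\chi(f_j-g),\qquad\tilde f=g+\chi(f-g)
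\]
are psh. By Hartogs' lemma, both equal $g$ near $\bdy\mathbb B$ for large $j$. So they have the same total Monge--Amp\`ere mass on $\mathbb B$.

Mollifying $f_j$ and using Fatou's lemma, we see that $(dd^c\tilde f_j)^d$ dominates the measure obtained from the absolutely continuous part of the Hessian of $\tilde f_j$. The density of this measure converges in measure to that of $(dd^c\tilde f)^d$, by the hypothesis and the $W^{1,1}_\loc$ convergence of $f_j$. As the total masses agree, $(dd^c\tilde f_j)^d\to(dd^c\tilde f)^d$ in total variation.

Let $h:\mathbb B\to[-1,0]$ be psh. Then
\[
E_j\subset\{\tilde f_j<\tilde f-\gamma\}\subset\{\tilde f_j<\tilde f+\tfrac\gamma2(h-1)\}\subset\{\tilde f_j<\tilde f-\tfrac\gamma2\}.
\]
The comparison principle, applied on the third set, gives
\[
\Big(\frac\gamma2\Big)^d\int_{E_j}(dd^ch)^d\le\int_{\{\tilde f_j<\tilde f-\gamma/2\}}(dd^c\tilde f_j)^d .
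\]
The right-hand side does not depend on $h$. It tends to zero, because the Lebesgue measure of the domain of integration does.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGY} S. Athreya, P. Gupta and D. Yogeshwaran, \emph{Volume approximation of strongly $\C$-convex domains by random polyhedra}, arXiv:2203.12444.
\bibitem{Bar} D. E. Barrett, \emph{A floating body approach to Fefferman's hypersurface measure}, Math. Scand. 98 (2006); arXiv:math/0410509.
\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).
\bibitem{Be} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).
\bibitem{Bl} Z. B{\l}ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993).
\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).
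\bibitem{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983).
\bibitem{Fe} C. Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. 31 (1979).
\bibitem{Gu1} P. Gupta, \emph{Volume approximations of strongly pseudoconvex domains}, arXiv:1412.8253.
\bibitem{Gu2} P. Gupta, \emph{Lower-dimensional Fefferman measures via the Bergman kernel}, Contemp. Math. 681 (2017).
\bibitem{Gu3} P. Gupta, \emph{Convex floating bodies as approximations of Bergman sublevel sets on tube domains}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{Ho1} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).
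\bibitem{Ho2} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{Ke} C. E. Kenig, \emph{Weighted $H^p$ spaces on Lipschitz domains}, Amer. J. Math. 102 (1980).
\bibitem{LY} N. Levenberg and H. Yamaguchi, \emph{The metric induced by the Robin function}, Mem. Amer. Math. Soc. 92 (1991).
\bibitem{Lu} E. Lutwak, \emph{Extended affine surface area}, Adv. Math. 85 (1991).
\bibitem{MY} F. Maitani and H. Yamaguchi, \emph{Variation of Bergman metrics on Riemann surfaces}, Math. Ann. 330 (2004).
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{SW} C. Sch\"utt and E. Werner, \emph{The convex floating body}, Math. Scand. 66 (1990).
\bibitem{ST} Z. S{\l}odkowski and G. Tomassini, \emph{Weak solutions for the Levi equation and envelope of holomorphy}, J. Funct. Anal. 101 (1991).
\end{thebibliography}
\end{document}
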